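\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,geometry}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\D{\mathcal{D}}
\def\f{\varphi}
\def\rmH{{\rm H}}
\def\proof{\noindent{\textbf{Proof. }}}
\def\QED{\hfill {$\square$}\goodbreak \medskip}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\begin{document}

\title{Hardy--Sobolev inequalities with mixed weights\\ and their extremals: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\small {\bf Abstract.}
Cora, Musina and Nazarov characterized the dilation-invariant Hardy--Sobolev inequalities whose weights are products of powers of the distances from a point and from a subspace, and found conditions for the existence of extremals. We give short, self-contained proofs of their main theorems. The inequality follows by comparing $u(x,y)$ with $u(x,2y)$. All the existence results follow from one refined inequality and from truncating a minimizing sequence at twice its limit.}

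\section{Introduction}

Let $1\le k<d$ be integers and write $z=(x,y)\in\R^{d-k}\times\R^k$, $\Sigma_0=\{y=0\}$. Fix $1<p<q<\infty$ and set
$$
\rmH_t=\frac{d-p+t}{p}\quad(t\in\R),\qquad p^*=\frac{dp}{d-p}~~\text{if $p<d$},\qquad p^*=\infty~~\text{if $p\ge d$}.
$$
We consider real parameters $a,b,\gamma$ such that
\begin{equation}\label{eq:hyp}
k+a>0,\qquad b<p\rmH_a,\qquad q\rmH_{a-b+\gamma}>d-k .
\end{equation}
These conditions make the weights below locally integrable. Let $\D=\D^{1,p}(\R^d;|y|^a|z|^{-b}dz)$ be the completion of $\mathcal C^\infty_c(\R^d)$ in the norm $\|u\|=\big(\int|y|^a|z|^{-b}|\nabla u|^p\,dz\big)^{1/p}$. Our subject is the best constant
$$
S_{a,b,\gamma}(q)=\inf_{u\in\D\setminus\{0\}}
\frac{\displaystyle\int_{\R^d}|y|^{a}|z|^{-b}|\nabla u|^p\,dz}
{\Big(\displaystyle\int_{\R^d}|y|^{-d+q\rmH_{a-b+\gamma}}|z|^{-\gamma\frac{q}{p}}|u|^q\,dz\Big)^\frac{p}{q}}\,.
$$
Several particular cases have a long history.

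\medskip
\noindent$-$ \textit{Radial weights.} When the powers of $|y|$ are absent one has the Caffarelli--Kohn--Nirenberg inequalities \cite{CKN}; for extremals see \cite{CW,GM}. For $p<d$ we denote by $S=S_{0,0,0}(p^*)$ the Sobolev constant.

\medskip
\noindent$-$ \textit{Cylindrical weights.} The number $M_a(q):=S_{a,0,0}(q)$ is the constant in Maz'ya's inequality \cite[Section 2.1.7]{Ma}. Its extremals were studied by Gazzini and Musina \cite{GM}.

\medskip
\noindent$-$ \textit{Mixed weights with $k=d-1$.} These belong to the anisotropic family of Li and Yan \cite{LY}.

\medskip
The general case is due to Cora, Musina and Nazarov. The four statements below are Theorems 1.1--1.4 of their paper \cite{CMN}.

\begin{Theorem}\label{T:1}
Under (\ref{eq:hyp}), the constant $S_{a,b,\gamma}(q)$ is positive exactly when
\begin{equation}\label{eq:cond}
q\le p^*\qquad\text{and}\qquad\gamma\ge b.
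\end{equation}
Moreover, if $p<d$ and $q=p^*$, then $S_{a,b,\gamma}(p^*)\le S$.
\end{Theorem}

\begin{Theorem}\label{T:2}
Suppose that (\ref{eq:hyp}) holds and $\gamma>b$. Then $S_{a,b,\gamma}(q)$ is attained in each of the following cases:
\begin{itemize}
\item[$i)$] $q<p^*$;
\item[$ii)$] $p<d$, $q=p^*$ and $S_{a,b,\gamma}(p^*)<S$.
\end{itemize}
\end{Theorem}

\begin{Theorem}[Bottom case]\label{T:3}
Suppose that (\ref{eq:hyp}) holds with $\gamma=b$, and that $q\le p^*$. Then
\begin{itemize}
\item[$i)$] $S_{a,b,b}(q)\le M_a(q)$;
\item[$ii)$] $S_{a,b,b}(q)$ is attained whenever this inequality is strict.
\end{itemize}
\end{Theorem}

\begin{Theorem}\label{T:4}
Suppose that $p=2<q<2^*$ and $q\rmH_a>d-k$. Then
\begin{itemize}
\item[$i)$] for $b<0$, $S_{a,b,b}(q)$ equals $M_a(q)$ and is not attained; for $0<b<2\rmH_a$, it is smaller than $M_a(q)$ and is attained;
\item[$ii)$] $S_{a,b,b}(q)$ is a continuous, strictly decreasing function of $b\in[0,2\rmH_a)$.
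\end{itemize}
\end{Theorem}

In \cite{CMN}, Theorem \ref{T:1} is deduced from Maz'ya's weighted $L^1$ inequality. Theorems \ref{T:2} and \ref{T:3} receive separate proofs, each with its own concentration function. Both use Ekeland's principle, an $\eps$-compactness argument, a weighted compact embedding, and a proof that the gradients converge almost everywhere.

We need none of these tools. Our argument has three parts.

\medskip
\noindent$-$ \textit{A contraction.} The operator $Tu(x,y)=u(x,2y)$ strictly contracts the cylindrically weighted $L^q$ norm, and the ordinary Poincar\'e--Sobolev inequality controls $u-Tu$. This proves Maz'ya's inequality for all $p>1$ at once, and Theorem \ref{T:1} follows. The use of Poincar\'e--Sobolev inequalities on dyadic pieces to obtain weighted inequalities is known; see Nguyen and Squassina \cite{NS}.

\medskip
\noindent$-$ \textit{A refined inequality} (Lemma \ref{L:refined}). It provides a nonzero weak limit in all the cases of Theorems \ref{T:2} and \ref{T:3} simultaneously. It combines Aubin's localization of almost sharp constants \cite{Au} with the summation device in Lions' vanishing lemma \cite{Lions}. For $\gamma=b$, a version with a global remainder term is \cite[Lemma 3.4]{CMN}.

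\medskip
\noindent$-$ \textit{A truncation} (Lemma \ref{L:trunc}). Cutting $|u_h|$ at height $2|u|$, where $u$ is the limit of $u_h$, splits both integrals in the quotient by dominated convergence alone. The concavity argument of Lieb \cite{Lieb} and Brezis--Lieb \cite{BL} then applies for every $p$. We do not know an earlier use of this truncation for this purpose. Among recent short proofs for the unweighted Sobolev constant, that of Sano \cite{Sa} relies on pointwise convergence of gradients, while Dietze and Nam \cite{DN} avoid it by proving tightness and excluding concentration at points.

\medskip
The method also shows that, in the existence statements of Theorems \ref{T:2} and \ref{T:3}, \emph{every} normalized minimizing sequence is relatively compact up to dilations. The test functions in Section \ref{S:ineq}, and the multiplication by a power of $|z|$ in Sections \ref{S:ineq} and \ref{S:Hilbert}, are taken from \cite{CMN}. No result of that paper is used.

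Section \ref{S:ineq} contains the proof of Theorem \ref{T:1}, and Section \ref{S:exist} that of Theorems \ref{T:2} and \ref{T:3}. Theorem \ref{T:4} is derived in Section \ref{S:Hilbert}. It requires an extremal for $M_a(q)$, which we construct in Appendix \ref{A}.

The letter $c$ stands for positive constants, independent of the functions involved, and $\|\cdot\|_r$ is the norm of $L^r(\R^d)$.

\section{Proof of Theorem \ref{T:1}}\label{S:ineq}

Put
$$
t=a-b+\gamma,\qquad \kappa=1-\frac dp+\frac dq,
$$
$$
w=|y|^{\frac ap}|z|^{-\frac bp},\qquad \rho=\Big(\frac{|y|}{|z|}\Big)^{\frac{\gamma-b}{p}},\qquad
U=|y|^{\frac tp-\kappa},\qquad W=|z|^{-\frac\gamma p}U=|y|^{-\kappa}\rho w .
$$
Then $\|u\|=\|w\nabla u\|_p$ and $S_{a,b,\gamma}(q)=\inf\|u\|^p/\|Wu\|_q^p$. The dilations $u\mapsto s^{\rmH_{a-b}}u(s\,\cdot)$ preserve both norms. Conditions (\ref{eq:cond}) say that $\kappa\ge0$ and $\rho\le1$, and $\kappa>0$ if and only if $q<p^*$.

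We use two classical inequalities. The first is the Poincar\'e--Sobolev inequality
$$\|v-\bar v\|_{L^q(\Omega)}\le c\|\nabla v\|_{L^p(\Omega)},$$
where $\Omega$ is a bounded connected Lipschitz domain, $\bar v$ is the mean of $v$ on $\Omega$, and $q\le p^*$. The second is Hardy's inequality
$$(\alpha/p)^p\int_0^\infty r^{\alpha-1}|f|^p\,dr\le\int_0^\infty r^{\alpha-1+p}|f'|^p\,dr,\qquad \alpha>0,\quad f\in\mathcal C^1_c([0,\infty)).$$
Applied on each ray with $\alpha=p\rmH_{a-b}$, it gives
\begin{equation}\label{eq:Hardy}
\rmH_{a-b}\,\big\||z|^{-1}wu\big\|_p\le\|u\|,\qquad u\in\D.
\end{equation}
Hence $\D$ embeds continuously in $W^{1,p}_{\rm loc}(\R^d\setminus\Sigma_0)$. Cutting off a smooth function in the ball $\{|z|<\eps\}$ changes it by $O(\eps^{\rmH_{a-b}})$ in norm, so $\mathcal C^\infty_c(\R^d\setminus\{0\})$ is dense in $\D$. By Fatou's lemma, the infimum may be computed on any dense subspace.

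\paragraph{Necessity and upper bounds.}
Take $\phi\in\mathcal C^\infty_c(\R^d)\setminus\{0\}$, a unit vector $\xi$, and $u_\eps(z)=\phi((z-\xi)/\eps)$. As $\eps\to0$, a change of variables gives
\begin{align}
\frac{\|u_\eps\|}{\|Wu_\eps\|_q}&=\eps^{-\kappa}\Big(\frac{\|\nabla\phi\|_p}{\|\phi\|_q}+o(1)\Big)&&\text{if $\xi=(0,y_0)$,}\label{eq:test1}\\
\frac{\|u_\eps\|}{\|Wu_\eps\|_q}&=\eps^{\frac{b-\gamma}{p}}\Big(\frac{\||y|^{a/p}\nabla\phi\|_p}{\|U\phi\|_q}+o(1)\Big)&&\text{if $\xi=(x_0,0)$.}\label{eq:test2}
\end{align}
Thus $S_{a,b,\gamma}(q)=0$ if $\kappa<0$ or $\gamma<b$. For $\kappa=0$, taking the infimum over $\phi$ in (\ref{eq:test1}) gives $S_{a,b,\gamma}(p^*)\le S$.

\medskip
Now assume (\ref{eq:cond}). Then $k+t>0$ and $q\rmH_t>d-k$, so $M_t(q)$ is defined.

\paragraph{Step 1: $M_t(q)>0$.}
Let $v\in\mathcal C^1_c(\R^d)$ and $Tv(x,y)=v(x,2y)$. The number
$$\sigma=\frac tp-\kappa+\frac kq=\rmH_t-\frac{d-k}{q}$$
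is positive, and $\|U\,Tv\|_q=2^{-\sigma}\|Uv\|_q<\infty$. Therefore
\begin{equation}\label{eq:contr}
(1-2^{-\sigma})\|Uv\|_q\le\|U(v-Tv)\|_q .
\end{equation}
Consider the sets
$$
Q=(0,1)^{d-k}\times\{1<|y|<2\},\qquad Q'=(0,1)^{d-k}\times\{1<|y|<4\}.
$$
If $(x,y)\in Q$, then $(x,y)$ and $(x,2y)$ lie in the same component of $Q'$ (there are two components if $k=1$). So $v-Tv$ does not change on $Q$ when we subtract from $v$ its mean on each component. Since $1<|y|<4$ on $Q'$, the Poincar\'e--Sobolev inequality yields
\begin{equation}\label{eq:cell}
\|U(v-Tv)\|_{L^q(Q)}\le c\,\||y|^{t/p}\nabla v\|_{L^p(Q')}.
\end{equation}
Dilations and translations in $x$ commute with $T$ and affect the two sides equally. Hence (\ref{eq:cell}) holds, with the same constant, for all the pairs
$$
Q_i=2^j\big(Q+(n,0)\big),\qquad Q_i'=2^j\big(Q'+(n,0)\big),\qquad i=(j,n)\in\Z\times\Z^{d-k}.
$$
The $Q_i$ tile $\R^d$ up to a null set, and no point lies in more than two of the $Q'_i$. Summing over $i$ and using (\ref{eq:contr}), we obtain
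\begin{equation}\label{eq:Mazya}
\|Uv\|_q^q\le c\,\sup_i\|U(v-Tv)\|_{L^q(Q_i)}^{q-p}\,\||y|^{t/p}\nabla v\|_p^p\le c\,\||y|^{t/p}\nabla v\|_p^q .
\end{equation}

\paragraph{Step 2: mixed weights.}
For $u\in\mathcal C^\infty_c(\R^d\setminus\{0\})$, apply Step 1 to $v=|z|^{-\gamma/p}u$. By $\rho\le1$ and (\ref{eq:Hardy}),
$$
M_t(q)^{\frac1p}\|Wu\|_q\le\||y|^{t/p}\nabla v\|_p\le\|\rho w\nabla u\|_p+\tfrac{|\gamma|}{p}\big\||z|^{-1}\rho wu\big\|_p\le c\|u\| .
$$
Hence $S_{a,b,\gamma}(q)>0$.
\QED

\section{Existence of extremals}\label{S:exist}

In this section (\ref{eq:hyp}) and (\ref{eq:cond}) are in force. We call $u_h\in\D$ a \emph{normalized minimizing sequence} if $\|Wu_h\|_q=1$ and $\|u_h\|^p\to S_{a,b,\gamma}(q)$.

We recall some standard properties of $\D$. It is isometric to a closed subspace of $L^p(\R^d;\R^d)$, hence uniformly convex. By Rellich's theorem on subdomains of $\R^d\setminus\Sigma_0$, every bounded sequence has a subsequence converging weakly and a.e.\ to the same limit. Compactly supported Lipschitz functions belong to $\D$, by mollification. Finally, $u\in\D$ implies $|u|\in\D$: if $u_h\in\mathcal C^\infty_c(\R^d)$ tends to $u$ in $\D$ and a.e., then $|u_h|$ is bounded in $\D$ and tends to $|u|$ a.e. Thus $\D$ is stable under maxima and minima.

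\begin{Lemma}\label{L:trunc}
If a normalized minimizing sequence $u_h$ converges weakly and a.e.\ to some $u\ne0$, then $u_h\to u$ in $\D$ and $u$ is an extremal.
\end{Lemma}

\proof
Let $\chi_h$ be the characteristic function of $\{|u_h|>2|u|\}$. Write $|u_h|=v_h+r_h$, where
$$
v_h=\min\{|u_h|,2|u|\}=(1-\chi_h)|u_h|+2\chi_h|u|,\qquad r_h=\chi_h|u_h|-2\chi_h|u| .
$$
Both functions belong to $\D$, and a.e.
$$
\nabla v_h=(1-\chi_h)\nabla|u_h|+2\chi_h\nabla|u|,\qquad \nabla r_h=\chi_h\nabla|u_h|-2\chi_h\nabla|u| .
$$
Now $\chi_h\to0$ a.e.\ on $\{u\ne0\}$, whereas $u$ and $\nabla|u|$ vanish a.e.\ on $\{u=0\}$. By dominated convergence, $\chi_hWu\to0$ in $L^q$ and $\chi_hw\nabla|u|\to0$ in $L^p$. The remaining terms in the formulas above live on complementary sets, so
$$
\|v_h\|^p+\|r_h\|^p=\|u_h\|^p+o(1),\qquad \|Wv_h\|_q^q+\|Wr_h\|_q^q=1+o(1).
$$
Since $0\le v_h\le2|u|$ and $v_h\to|u|$ a.e., dominated convergence also gives
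$$\|Wv_h\|_q^q\to\mu:=\|Wu\|_q^q\in(0,1].$$
We bound $\|v_h\|^p$ and $\|r_h\|^p$ from below by the definition of $S_{a,b,\gamma}(q)$, let $h\to\infty$, and divide by $S_{a,b,\gamma}(q)>0$. The result is
$$
\mu^{\frac pq}+(1-\mu)^{\frac pq}\le1 .
$$
As $p<q$ and $\mu>0$, this forces $\mu=1$. Hence
$$S_{a,b,\gamma}(q)\le\|u\|^p\le\lim_{h\to\infty}\|u_h\|^p=S_{a,b,\gamma}(q).$$
So $u$ is an extremal, and $u_h\to u$ by uniform convexity.
\QED

To produce a nonzero limit we introduce the threshold
$$
\Lambda=\begin{cases}
+\infty&\text{if $\gamma>b$ and $q<p^*$,}\\
S&\text{if $\gamma>b$ and $q=p^*$,}\\
M_a(q)&\text{if $\gamma=b$,}
\end{cases}
$$
the annulus $A=\{\frac12<|z|<4\}$, and the local Hardy terms
$$
e_j(u)=\big\||z|^{-1}\rho wu\big\|_{L^p(2^jA)},\qquad j\in\Z.
$$

\begin{Lemma}\label{L:refined}
For every $\lambda\in(0,\Lambda^{1/p})$ there is $c>0$ such that
\begin{equation}\label{eq:refined}
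\lambda\|Wu\|_q\le\|u\|+c\,\|u\|^{\frac pq}\,\sup_{j\in\Z}e_j(u)^{1-\frac pq}\qquad\text{for all $u\in\D$.}
\end{equation}
\end{Lemma}

\proof
We first show that, for each $\xi\ne0$, every sufficiently small ball $B$ centered at $\xi$ satisfies
\begin{equation}\label{eq:local}
\lambda\,\big(\sup_B\rho\big)\,\|Wv\|_q\le\|\rho w\nabla v\|_p\qquad\text{for all $v\in\mathcal C^1_c(B)$.}
\end{equation}
Let the radius $\eps$ of $B$ tend to $0$; the terms $o(1)$ below do not depend on $v$. Since $|z|=|\xi|+o(1)$ on $B$, the definition of $M_t(q)$ gives
$$
\big(M_t(q)^{\frac1p}-o(1)\big)\|Wv\|_q\le\|\rho w\nabla v\|_p .
$$
This proves (\ref{eq:local}) if $\gamma=b$, because then $t=a$ and $\rho\equiv1$. It also proves it if $\gamma>b$ and $\xi\in\Sigma_0$, because then $\sup_B\rho=o(1)$.

If $\gamma>b$ and $\xi\notin\Sigma_0$, the weights $W$ and $\rho w$ are continuous and positive at $\xi$, and $\sup_B\rho\le1$. For $q<p^*$, (\ref{eq:local}) follows from the scaled Sobolev inequality $\|v\|_q\le c\,\eps^\kappa\|\nabla v\|_p$, where $\kappa>0$. For $q=p^*$ we have $W=\rho w$, and it follows from $S^{1/p}\|v\|_q\le\|\nabla v\|_p$.

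\medskip
Cover the compact shell $\{1\le|z|\le2\}$ by finitely many balls $B_1,\dots,B_N\subset A$ satisfying (\ref{eq:local}). By homogeneity, (\ref{eq:local}) holds for all the balls $2^jB_\ell$, $j\in\Z$. Choose nonnegative $\psi_\ell\in\mathcal C^1_c(B_\ell)$ whose sum is positive on the shell, and put
$$
\f_{j\ell}(z)=\frac{\psi_\ell(2^{-j}z)}{\Psi(z)},\qquad \Psi(z)=\Big(\sum_{j,\ell}\psi_\ell(2^{-j}z)^q\Big)^{\frac1q}.
$$
On $\R^d\setminus\{0\}$ the function $\Psi$ is positive and $\mathcal C^1$, and $\Psi(2z)=\Psi(z)$. Therefore
$$
\f_{j\ell}\in\mathcal C^1_c(2^jB_\ell),\qquad \sum_{j,\ell}\f_{j\ell}^q=1,\qquad|\nabla\f_{j\ell}|\le c|z|^{-1}.
$$
Let $u\in\mathcal C^\infty_c(\R^d)$. Apply (\ref{eq:local}) to $\f_{j\ell}u$ and divide by $\sup_{2^jB_\ell}\rho$, a positive number independent of $j$. We get
$$
\lambda\|\f_{j\ell}Wu\|_q\le\|\f_{j\ell}w\nabla u\|_p+c\,e_j(u).
$$
Now take $\ell^q$ norms with respect to $(j,\ell)$. The left side becomes $\lambda\|Wu\|_q$. For the first term on the right, Minkowski's integral inequality with exponent $q/p$ gives
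$$
\Big(\sum_{j,\ell}\|\f_{j\ell}w\nabla u\|_p^q\Big)^{\frac pq}\le\int_{\R^d}\Big(\sum_{j,\ell}\f_{j\ell}^q\Big)^{\frac pq}w^p|\nabla u|^p\,dz=\|u\|^p .
$$
For the second, no point lies in more than three of the annuli $2^jA$, so $\rho\le1$ and (\ref{eq:Hardy}) give
$$
\sum_je_j(u)^q\le\sup_je_j(u)^{q-p}\sum_je_j(u)^p\le c\,\sup_je_j(u)^{q-p}\,\|u\|^p .
$$
This proves (\ref{eq:refined}) for smooth $u$. Both sides are continuous on $\D$, by Theorem \ref{T:1} and (\ref{eq:Hardy}), so it holds for all $u\in\D$.
\QED

\subsection{Proof of Theorems \ref{T:2} and \ref{T:3}}

Part $i)$ of Theorem \ref{T:3} follows from (\ref{eq:test2}) with $\gamma=b$, by taking the infimum over $\phi$.

In each of the remaining statements the hypothesis reads $S_{a,b,\gamma}(q)<\Lambda$. Fix $\lambda>0$ with $S_{a,b,\gamma}(q)<\lambda^p<\Lambda$, and let $u_h$ be any normalized minimizing sequence. By (\ref{eq:refined}), there are $\delta>0$ and integers $j_h$ such that $e_{j_h}(u_h)\ge\delta$ for large $h$. After dilating $u_h$ we may assume that $j_h=0$. Since $\kappa\ge0$, on $A$ we have $|z|^{-1}\rho w=|z|^{-1}|y|^\kappa W\le cW$. Therefore
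$$
\liminf_{h\to\infty}\|Wu_h\|_{L^p(A)}>0 .
$$
Along a subsequence, $u_h\to u$ weakly and a.e. The functions $Wu_h$ are bounded in $L^q(A)$ and $q>p$, so $Wu_h\to Wu$ in $L^p(A)$ by Vitali's theorem. Thus $u\ne0$. By Lemma \ref{L:trunc}, the subsequence converges in $\D$ to an extremal.
\QED

\section{The bottom case for $p=2$}\label{S:Hilbert}

Here we prove Theorem \ref{T:4}. Its hypotheses imply $\rmH_a>0$ and $a>2\kappa-2k/q>-k$, so (\ref{eq:hyp}) holds for all $\gamma=b<2\rmH_a$. The map
$$
\beta(b)=\rmH_{a-b}^2-\rmH_a^2
$$
is a decreasing homeomorphism of $(-\infty,2\rmH_a)$ onto $(-\rmH_a^2,\infty)$, and $\beta(0)=0$.

Let $u\in\mathcal C^\infty_c(\R^d\setminus\{0\})$ and $v=|z|^{-b/2}u$. Then $|z|^{-b/2}\nabla u=\nabla v+\frac b2|z|^{-2}zv$. Squaring and integrating by parts along rays, we find
$$
\|u\|^2=E_{\beta(b)}(v),\qquad\text{where}\quad E_\beta(v)=\int_{\R^d}|y|^a\big(|\nabla v|^2+\beta|z|^{-2}v^2\big)\,dz .
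$$
By (\ref{eq:Hardy}) with $b=0$, for $\beta>-\rmH_a^2$ the form $E_\beta$ defines an equivalent norm on $\D_0:=\D^{1,2}(\R^d;|y|^adz)$. By density, $u\mapsto v$ is an isomorphism of $\D$ onto $\D_0$, and $Wu=Uv$. Hence
$$
S_{a,b,b}(q)=F(\beta(b)),\qquad F(\beta):=\inf\{E_\beta(v)~|~v\in\D_0,~\|Uv\|_q=1\},
$$
and one infimum is attained if and only if the other is. Notice that $F(0)=M_a(q)$, and that $E_\beta(v)$ is affine and strictly increasing in $\beta$ when $v\ne0$.

If $b<0$, then $\beta=\beta(b)>0$, and every admissible $v$ satisfies
$$E_\beta(v)>E_0(v)\ge M_a(q)\ge F(\beta),$$
by $i)$ in Theorem \ref{T:3}. So $F(\beta)=M_a(q)$, and it is not attained.

If $b>0$, testing with an extremal for $M_a(q)$ (Proposition \ref{P:Mazya}) gives $S_{a,b,b}(q)<M_a(q)$. Then $S_{a,b,b}(q)$ is attained by Theorem \ref{T:3}.

If $0\le b_1<b_2<2\rmH_a$, testing $F(\beta(b_2))$ with an extremal for $F(\beta(b_1))$ gives $S_{a,b_2,b_2}(q)<S_{a,b_1,b_1}(q)$. Finally, $F$ is a finite infimum of affine functions on the open interval $(-\rmH_a^2,\infty)$. It is therefore concave, hence continuous.
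\QED

\appendix

\section{Extremals for Maz'ya's inequality}\label{A}

The following result goes back to \cite{GM} for $p<d$; see also \cite[Appendix B]{CMN}. With the tools above its proof takes a few lines.

\begin{Proposition}\label{P:Mazya}
If $k+a>0$, $q\rmH_a>d-k$ and $q<p^*$, then $M_a(q)$ is attained.
\end{Proposition}

\proof
Take $b=\gamma=0$, so that $t=a$ and $W=U$. Let $v_h\in\mathcal C^\infty_c(\R^d)$ be a normalized minimizing sequence. By the first inequality in (\ref{eq:Mazya}), there are $\delta>0$ and indices $i_h$ with
$$\|U(v_h-Tv_h)\|_{L^q(Q_{i_h})}\ge\delta.$$
Both norms in the quotient are now invariant under translations in $x$ as well as under dilations, so we may assume that $Q_{i_h}=Q$. Then $\|v_h\|_{L^q(Q')}$ stays away from zero. Since $Q'\Subset\R^d\setminus\Sigma_0$ and $q<p^*$, Rellich's theorem shows that a subsequence converges weakly and a.e.\ to a nonzero function. This function is an extremal by Lemma \ref{L:trunc}.
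\QED

\end{document}
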